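\documentclass[10pt,conference,twocolumn]{IEEEtran}

\usepackage[noadjust]{cite}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ZRM}{{\rm ZRM}}
\newcommand{\PMEPR}{{\rm PMEPR}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\bic}{{\boldsymbol{c}}}
\newcommand{\bid}{{\boldsymbol{d}}}
\newcommand{\bix}{{\boldsymbol{x}}}
\newcommand{\biF}{{\boldsymbol{F}}}

\begin{document}

\title{A Short Proof of the Schmidt--Finger Theorem on Complementary Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schmidt and Finger showed that a generalized Boolean function whose
restrictions in $k$ variables are all paths yields a complementary set of size
$2^{k+1}$. This is the basis of their codes for orthogonal frequency-division
multiplexing (OFDM) with low peak-to-mean envelope power ratio (PMEPR). We give
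a short, self-contained proof. The total power of the set is a sum of squared
sums, and the parallelogram law moves the variables from the inner sum to the
outer one until only terms of modulus one remain. The same step serves for
every variable, so no theorem on complementary pairs and no calculation of
correlations is needed. We also find the minimum distances of the underlying
generalized Reed--Muller codes without induction.
\end{abstract}

\section{Introduction}

An OFDM system with $n$ subcarriers sends a codeword
$\biF=(F_0\,F_1\cdots F_{n-1})$ as a signal whose envelope is $|F(z)|$, where
\begin{equation*}
F(z)=\sum_{i=0}^{n-1}F_i\,z^i
\end{equation*}
and $z$ travels once around the unit circle during a symbol. With phase-shift
keying every $F_i$ has modulus one, and the PMEPR of the codeword is
\begin{equation*}
\PMEPR(\biF)=\frac1n\max_{|z|=1}|F(z)|^2.
\end{equation*}
This ratio can reach $n$, which is costly for the transmitter's amplifier. One
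therefore looks for error-correcting codes all of whose words have small PMEPR.

Complementary pairs \cite{Golay1961} and sets \cite{Tseng1972} supply such
words. Davis and Jedwab \cite{Davis1999} described a large family of pairs by
quadratic functions, and Paterson \cite{Paterson2000} passed from pairs to
sets. Schmidt and Finger \cite[Theorem~5]{SF2005}, \cite{SFWCC} extended his
result to functions of arbitrary order. Their theorem is the subject of this
paper.

Three lines of proof are in use for results of this kind. The one in
\cite{SF2005}, kept in \cite{Schmidt2007}, expands each auto-correlation into
auto- and cross-correlations of restricted vectors. It cancels the former by
quoting Paterson's theorem on pairs and the latter by a separate counting
argument. A second line, going back to \cite{Davis1999} and followed for
example in \cite{Sarkar2024}, sorts the terms of a correlation by the first
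position at which two indices differ and matches up terms that cancel. A third
builds para-unitary matrices recursively and then extracts the functions that
describe their entries; in this way Wang, Ma, Gong, and Xue \cite{Wang2020}
recover the theorem within a much more general framework.

The proof below uses only the identity
\begin{equation}
|P+Q|^2+|P-Q|^2=2|P|^2+2|Q|^2.
\label{eqn:par}
\end{equation}
Its role in this subject is classical: it drives the recursion of Golay,
Shapiro, and Rudin \cite{Golay1961,Shapiro1951,Rudin1959}, which Schmidt
\cite{Schmidt2006} also applied to generalized Boolean functions. That
recursion is the closest antecedent of our argument. What we add is to treat
the bits that label a sequence and the bits that index its entries alike.
Then (\ref{eqn:par}) becomes a rule for moving a summation sign, and this one
rule proves the whole theorem.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:sequences}
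contains the theorem and its proof. Sections~\ref{sec:RM} and~\ref{sec:codes}
prove the two other theorems on which the codes of \cite{SF2005} rest.
Section~\ref{sec:conclusion} sums up. None of the proofs relies on a cited
result.

\section{Notation and Preliminaries}
\label{sec:notation}

Put $F_i=0$ for $i<0$ and $i\ge n$. The aperiodic auto-correlation of $\biF$
is $A(\biF)(\ell)=\sum_iF_{i+\ell}F_i^*$. Multiplying out gives
\begin{equation}
|F(z)|^2=\sum_\ell A(\biF)(\ell)\,z^\ell\qquad(|z|=1).
\label{eqn:power}
\end{equation}

Let $q$ be even and $\xi=\exp(2\pi\sqrt{-1}/q)$, so that $\xi^{q/2}=-1$. A
generalized Boolean function is a map $f:\{0,1\}^m\to\Z_q$. It has a unique
expression as a $\Z_q$-linear combination of products of distinct variables
$x_0,\dots,x_{m-1}$, and its order is the largest degree that occurs. We call
$f$ affine if its order is at most one. For $\bix\in\{0,1\}^m$ write
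$\langle\bix\rangle=\sum_ix_i2^i$. The codeword of $f$ has length $2^m$ and
entry $f(\bix)$ at position $\langle\bix\rangle$. The polyphase vector of $f$
has entry $\xi^{f(\bix)}$ there.

Throughout, $0\le k<m$, the set $J=\{j_0,\dots,j_{k-1}\}$ consists of $k$
indices from $\{0,\dots,m-1\}$, and $I$ is its complement. We write
$\bix_J=(x_{j_0}\cdots x_{j_{k-1}})$. For $\bid\in\{0,1\}^k$, substituting
$\bid$ for $\bix_J$ in $f$ gives the restriction $f|_{\bix_J=\bid}$, a
function of the variables indexed by $I$.

\section{Complementary Sequences}
\label{sec:sequences}

\begin{definition}
A set of $N$ vectors of equal length is a complementary set of size $N$ if the
sum of their aperiodic auto-correlations vanishes at every $\ell\ne0$.
\end{definition}

By (\ref{eqn:power}) and comparison of coefficients, this holds exactly when
the sum of $|F(z)|^2$ over the set is constant on the unit circle. We now state
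the theorem of Schmidt and Finger.

\begin{theorem}
\label{thm:sets}
Let $f:\{0,1\}^m\to\Z_q$ satisfy, for every $\bid\in\{0,1\}^k$,
\begin{equation}
f|_{\bix_J=\bid}=\frac q2\sum_{\alpha=0}^{m-k-2}
x_{\pi_\bid(\alpha)}x_{\pi_\bid(\alpha+1)}+L_\bid,
\label{eqn:path}
\end{equation}
where $L_\bid$ is affine and the path $\pi_\bid(0),\dots,\pi_\bid(m-k-1)$ is
an ordering of $I$. Let $a_\bid$ be either end of this path, and let $e$ be the
function that equals $x_{a_\bid}$ wherever $\bix_J=\bid$. Then the polyphase
vectors of
\begin{equation*}
f_{\bic c'}=f+\frac q2\left(\sum_{\alpha=0}^{k-1}c_\alpha x_{j_\alpha}+c'e\right),
\end{equation*}
with $\bic\in\{0,1\}^k$ and $c'\in\{0,1\}$, form a complementary set of size
$2^{k+1}$.
\end{theorem}

\begin{IEEEproof}
The $2^{k+1}$ vectors are distinct because $(\bix_J,e)$ takes every value in
$\{0,1\}^{k+1}$. Fix $z$ with $|z|=1$ and put
$\Phi=\xi^{f_{\bic c'}(\bix)}z^{\langle\bix\rangle}$. It suffices to show that
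\begin{equation}
\sum_{\bic,\,c'}\Big|\sum_\bix\Phi\Big|^2
=\sum_{\bic,\,c'}\sum_\bix|\Phi|^2=2^{m+k+1},
\label{eqn:goal}
\end{equation}
where the second equality holds as $|\Phi|=1$. Call a bit outer or inner
according as it is summed outside or inside the modulus. We make the bits of
$\bix$ outer one at a time, by the following rule.

\smallskip
{\itshape Making an inner bit $v$ outer leaves the total unchanged if some
outer bit $b$ satisfies $\Phi|_{b=1}=\lambda\,(-1)^v\,\Phi|_{b=0}$, with
$\lambda$ independent of the inner bits.}
\smallskip

Indeed, fix the other outer bits, and let $P$ and $Q$ be the parts of the inner
sum of $\Phi|_{b=0}$ with $v=0$ and $v=1$. Since $|\lambda|=1$, the two values
of $b$ contribute the left side of (\ref{eqn:par}) before the move and the
right side after it.

Apply the rule to $(b,v)=(c_\alpha,x_{j_\alpha})$ for each $\alpha$, with
$\lambda=1$. Now $\bix_J$ is outer, so each of its values $\bid$ can be treated
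separately. Put $y_0=c'$, and let $y_1,\dots,y_{m-k}$ be the variables along
the path, starting from $x_{a_\bid}$. By (\ref{eqn:path}),
\begin{equation*}
\Phi=w\prod_{t=1}^{m-k}(-1)^{y_{t-1}y_t}\,w_t^{\,y_t},
\end{equation*}
where $w$ and the $w_t$ depend only on $\bic$, $\bid$, and $z$. Apply the rule
to $(b,v)=(y_t,y_{t+1})$ for $t=0,\dots,m-k-1$ in turn, with $\lambda=1$ for
$t=0$ and $\lambda=(-1)^{y_{t-1}}w_t$ afterwards. All bits are then outer,
which is (\ref{eqn:goal}).
\end{IEEEproof}

\smallskip
No single square on the left of (\ref{eqn:goal}) exceeds the total. Taking
$\bic=\boldsymbol{0}$ and $c'=0$ and dividing by the length $2^m$, we obtain
the PMEPR bound of \cite{SF2005}.

\begin{corollary}
\label{cor:PMEPR}
If every restriction $f|_{\bix_J=\bid}$ has the form (\ref{eqn:path}), then the
polyphase vector of $f$ has PMEPR at most $2^{k+1}$.
\end{corollary}

\smallskip
{\itshape Remarks:}
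1) For $k=0$ the proof is the Golay--Rudin--Shapiro recursion run backwards,
and it yields the pairs of \cite{Davis1999,Paterson2000}. The theorem on pairs
is thus an output of the argument. The first $k$ moves, which replace the whole
cross-correlation analysis of \cite{SF2005}, are further instances of the same
step.

2) The rule is not tied to paths. Let $f$ have order two, and call two
variables adjacent if their product occurs in $f$. In the family
$f+(q/2)\sum_{s\in S}c_sx_s$, the labels $c_s$ make the variables indexed by
$S$ outer. After that, an outer variable with exactly one inner neighbor makes
that neighbor outer, provided their product has coefficient $q/2$. If all
variables can be reached in this way, the family is a complementary set of size
$2^{|S|}$. Apart from the condition on coefficients, this process is known in
graph theory as zero forcing \cite{AIM2008}.

\section{Generalized Reed--Muller Codes}
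\label{sec:RM}

From now on $q=2^h$. The Lee weight $\wt_L(a)$ of $a\in\Z_q$ is the distance
from $a$ to the nearest multiple of $q$. It satisfies
$\wt_L(a\pm b)\le\wt_L(a)+\wt_L(b)$. The Lee weight of a codeword is the sum of
the Lee weights of its entries, and the Hamming weight $\wt_H$ counts the
nonzero entries. The following linear codes were introduced in \cite{SF2005}.

\begin{definition}
Let $0\le p<h$ and $p\le r\le m$. The code $\ZRM_{2^h}^p(r,m)$ consists of the
codewords of those functions of order at most $r$ in which each monomial of
order $t>r-p$ has a coefficient divisible by $2^{t-r+p}$.
\end{definition}

Their minimum distances are determined in \cite{SF2005} by an induction on $p$
and $h$ with three cases, starting from the known distance of the binary
Reed--Muller code. A signed version of Reed's check sums \cite{Reed1954} gives
them directly.

\begin{theorem}
\label{thm:dist}
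The code $\ZRM_{2^h}^p(r,m)$ has minimum Hamming distance $2^{m-r}$ and minimum
Lee distance $2^{m-r+p}$.
\end{theorem}

\begin{IEEEproof}
By linearity we need only consider weights. Let $f\ne0$ give a codeword, let
$t\le r$ be its order, and choose a monomial of order $t$ with coefficient
$\gamma\ne0$. The divisibility condition gives $\wt_L(\gamma)\ge2^{t-r+p}$,
which is trivially true also for $t\le r-p$.

Fixing the $m-t$ variables outside this monomial splits $\{0,1\}^m$ into
$2^{m-t}$ subcubes. On each of them, add up the values of $f$ with the sign
$(-1)^s$, where $s$ is the number of free variables equal to zero. Every other
monomial of $f$ omits a free variable and cancels, so the sum is $\gamma$.
Each subcube therefore contains a nonzero entry and carries Lee weight at least
$\wt_L(\gamma)$. Hence
\begin{align*}
\wt_H(f)&\ge2^{m-t}\ge2^{m-r},\\
\wt_L(f)&\ge2^{m-t}\,2^{t-r+p}=2^{m-r+p}.
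\end{align*}
The function $2^px_0\cdots x_{r-1}$ attains both bounds.
\end{IEEEproof}

\section{OFDM Codes with Low PMEPR}
\label{sec:codes}

As in \cite{SF2005}, let $\mathcal L_{2^h}(k,m)$ be the linear code given by
the functions
\begin{equation*}
a=\sum_{i\in I}x_i\,g_i(\bix_J)+g'(\bix_J),
\end{equation*}
where the $g_i$ and $g'$ are arbitrary. Let $\mathcal R_{2^h}(k,m)$ be the set
of codewords of the functions $b$ all of whose restrictions $b|_{\bix_J=\bid}$
have the form (\ref{eqn:path}) with $L_\bid=0$.

\begin{theorem}
\label{thm:cosets}
In a coset of $\mathcal L_{2^h}(k,m)$ with a representative in
$\mathcal R_{2^h}(k,m)$, every word has a polyphase vector with PMEPR at most
$2^{k+1}$.
\end{theorem}

\begin{IEEEproof}
Each restriction of $a$ is affine, so Corollary~\ref{cor:PMEPR} applies to
$a+b$.
\end{IEEEproof}

\smallskip
The codes of Classes I, II, and III in \cite{SF2005} lie in unions of these
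cosets and so inherit the bound. Each also lies in a translate of a code
$\ZRM_{2^h}^p(r,m)$ with suitable parameters, so Theorem~\ref{thm:dist} bounds
its minimum distances from below.

\section{Conclusion}
\label{sec:conclusion}

The theorem of Schmidt and Finger follows from $m$ applications of the
parallelogram law, one for each variable. The argument also accounts for the
set size $2^{k+1}$: each of the $k$ restricted variables needs a label bit of
its own, while one further label bit starts the path, along which every
variable serves as the label for the next.

\end{document}
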